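\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
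\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\fl}[1]{\Phi^{#1}_{\mathrm{fl}}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\infi}{\mathrm{inf}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title{Simultaneous realization of the Artin--Mazur formal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We work over an algebraically closed field of any characteristic $p>0$. Given connected commutative formal groups $G_2,\dots,G_n$ of finite type, each killed by a power of $p$, we construct a smooth projective variety of dimension $n+1$ whose flat Artin--Mazur formal groups in degrees $1,\dots,n$ are $0,G_2,\dots,G_n$. In particular, formal smoothness can fail in any prescribed finite set of degrees $\ge2$, and in any prescribed way. For formal groups which are not killed by a power of $p$, we show that the existence of such a variety depends only on the isogeny class of $G_2$ and on the slopes of $G_3,\dots,G_n$. The main step removes a formal additive subgroup from an Artin--Mazur group of degree at least $3$, without changing the lower groups or the slopes.
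\end{abstract}

\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$. To a smooth proper variety $X$ over $k$, Artin and Mazur \cite{AM} attach the functors
\begin{equation}\label{eq:AM}
\Phi^i(X)(R)=\ker\big(H^i(X_R,\Gm)\to H^i(X,\Gm)\big)
\end{equation}
on finite local $k$-algebras $R$. These need not be representable. Their fppf sheafifications $\fl i(X)$, however, are always formal groups, by which we mean connected commutative formal groups of finite type, possibly non-reduced. Moreover $\Phi^i(X)$ is representable exactly when $\fl{i-1}(X)$ is formally smooth. Grammatica \cite[Theorem 1.1]{Gr} proved that, for $p=2$, the first failure of formal smoothness can occur in any degree $d\ge2$. This is a first case of a broader question:
\begin{center}
\emph{which sequences of formal groups are the Artin--Mazur groups of a variety?}
\end{center}
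Call a formal group \emph{torsion} if it is killed by a power of $p$. This class contains all finite connected commutative group schemes and all smooth unipotent formal groups, and it is closed under extensions. Our first result says that torsion groups can be prescribed independently in all degrees from $2$ to $\dim X-1$.

\begin{Thm}\label{T:torsion}
Let $p$ be any prime, let $n\ge2$, and let $G_2,\dots,G_n$ be torsion formal groups over $k$. There is a smooth projective variety $X$ of dimension $n+1$ such that
\[
\Phi^1(X)=0\qquad\text{and}\qquad \fl i(X)\simeq G_i\quad\text{for }2\le i\le n.
\]
\end{Thm}

The dimension is optimal whenever $G_n$ is not formally smooth. Indeed, for $i\ge\dim X$ the functor $\Phi^{i+1}(X)$ is zero, so $\fl i(X)$ is formally smooth. Choosing each $G_i$ to be $0$ or $\mu_p$ gives the following.

\begin{Cor}\label{C:pattern}
For every $p$ and every subset $S\subseteq\{2,\dots,n\}$ there is a smooth projective variety $X$ of dimension $n+1$ such that, for all $i\ge1$,
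\begin{enumerate}
\item $\fl i(X)$ is formally smooth if and only if $i\notin S$,
\item $\Phi^i(X)$ is representable if and only if $i-1\notin S$.
\end{enumerate}
\end{Cor}

The case $p=2$, $S=\{d\}$ gives the existence statement of \cite[Theorem 1.1]{Gr}.

For groups which are not torsion there is a further invariant. Let $M(G)$ be the Cartier module of the reduced subgroup $G_\red$, tensored with $\Q$. This is an isocrystal, so it is determined by its slopes and their multiplicities, and it vanishes exactly when $G$ is torsion. For $G=\fl i(Y)$ it is the part $M^i(Y)$ of $H^i_{\mathrm{cris}}(Y/W(k))\otimes\Q$ of slopes less than $1$. We call two formal groups isogenous if their reduced subgroups are. The next result shows that from degree $3$ on, only the slopes matter.

\begin{Thm}\label{T:main}
Let $Y$ be a smooth projective variety with $H^1(Y,\cO_Y)=0$, let $n\ge2$, and let $G_2,\dots,G_n$ be formal groups. Assume that
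\begin{enumerate}
\item $G_2$ is isogenous to the product of $\Phi^2(Y)$ with a torsion formal group,
\item $M(G_i)\simeq M^i(Y)$ for $3\le i\le n$.
\end{enumerate}
Then there is a smooth projective variety $X$ of dimension $n+1$ with $\Phi^1(X)=0$ and $\fl i(X)\simeq G_i$ for $2\le i\le n$. It admits a morphism $X\to Y$ inducing $M^i(Y)\simeq M^i(X)$ for $i\le n$.
\end{Thm}

Theorem \ref{T:torsion} is the case where $Y$ is a projective space. In general, whether $0,G_2,\dots,G_n$ are the first $n$ Artin--Mazur groups of a smooth projective variety depends only on the isogeny class of $G_2$ and on the slopes of $G_3,\dots,G_n$. For instance, one can keep the reduced subgroups of $\fl2(Y),\dots,\fl n(Y)$ and replace the infinitesimal quotients by arbitrary ones.

This falls short of showing that every sequence $0,G_2,\dots,G_n$ occurs. We do not determine which sequences of isocrystals $M^i(Y)$ exist, and our method cannot shrink the smooth unipotent part in degree $2$. We also make no claim about the top group $\fl{n+1}(X)$ beyond its formal smoothness.

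\medskip
\noindent\textbf{Strategy of proof and outline.} We correct the groups of $Y$ one degree at a time, as one builds a Postnikov tower. Each correction produces a smooth stack over the variety at hand. In Section \ref{S:approx} we show that these stacks can be replaced by smooth projective varieties with the same coherent cohomology in any given range. In Section \ref{S:finite} we divide an Artin--Mazur group by a finite subgroup, or extend it by a finite quotient. In Section \ref{S:add} we add a smooth unipotent factor.

These corrections may create unwanted smooth unipotent groups in higher degrees. Dividing by finite subgroups does not get rid of them, since $\widehat{\mathbb G}_a/\alpha_p\simeq\widehat{\mathbb G}_a$. They are removed in Section \ref{S:remove}, the core of the paper. There we construct a vector bundle $\cU$ whose first non-zero cohomology group is a line, while a Frobenius pullback of $\cU$ has no cohomology in low degrees. A Frobenius kernel of $\cU$ is then a finite flat group scheme with $\widehat{\mathbb G}_a$ as a cohomology group, and a gerbe banded by its Cartier dual cancels the unwanted subgroup. Theorem \ref{T:main} is proved in Section \ref{S:proof}.

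\medskip
\noindent\textbf{Higher gerbes.} We use the following formalism throughout. Let $\cH$ be a commutative flat affine group scheme of finite presentation over a base $S$. A class $c\in H^{j+1}(S,\cH)$ is a map from $S$ to the Eilenberg--MacLane stack $K(\cH,j+1)$. Its fibre $\pi:T_c\to S$, the stack of trivializations of $c$, is a torsor under $K(\cH,j)$. It is an ordinary torsor for $j=0$ and a gerbe for $j=1$.

Let $j\ge1$ and let $\cF$ be an abelian sheaf. Since $K(\cH,j)$ is connected, the sheaves $R^b\pi_*\cF$ do not depend on $c$. There is a spectral sequence
\begin{equation}\label{eq:uct}
\mathcal Ext^a(h_b,\cF)\Longrightarrow R^{a+b}\pi_*\cF,
\end{equation}
where $h_b$ is the sheafification of $U\mapsto H_b(K(\cH(U),j),\Z)$. We have $h_0=\Z$, $h_b=0$ for $0<b<j$, and $h_j=\cH$. The sheaf $h_{j+1}$ is zero for $j\ge2$, and is $\Lambda^2\cH$ for $j=1$.

An exact sequence $0\to\cH'\to\cH\to\cH''\to0$ with boundary map $\delta$ gives a long fibre sequence of Eilenberg--MacLane stacks. For $j\ge1$ it has three consequences.
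\begin{enumerate}
\item[(G1)] If $c\in H^{j+1}(S,\cH)$ has image $c''$, then $T_c\to T_{c''}$ is a $K(\cH',j)$-torsor.
\item[(G2)] If $c'\in H^{j+1}(S,\cH')$ has image $c$, then $T_{c'}\to T_c$ is a $K(\cH'',j-1)$-torsor.
\item[(G3)] If $c''\in H^j(S,\cH'')$, then $T_{\delta c''}$ is the stack of lifts of $c''$ to $K(\cH,j)$, and $T_{c''}\to T_{\delta c''}$ is a $K(\cH,j-1)$-torsor.
\end{enumerate}

\noindent\textbf{Relation to existing results.} Non-reduced Picard schemes go back to Igusa \cite{Ig} and Serre \cite{Se}. Grammatica's varieties \cite{Gr} are higher-dimensional versions of Igusa's quotient, and their non-smoothness is detected by torsion in $2$-adic \'etale cohomology. The general theory of the groups $\fl i$ is due to Raynaud \cite{Ra}, Ekedahl \cite{Ek} and Bragg--Olsson \cite{BO,BO2}. Yang \cite{Ya} describes their infinitesimal quotients in terms of Hodge--Witt cohomology.

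Replacing a stack by a projective variety is the method of Godeaux and Serre \cite{Se}. It was extended to reductive groups by Ekedahl \cite{Ek2} and to Hodge cohomology by Antieau--Bhatt--Mathew \cite{ABM}, and Li--Yang \cite{LY} apply it to the de Rham--Witt cohomology of $B\alpha_p$. Proposition \ref{P:quotient} is a relative form of this method. The analogy with homotopy theory which guides our induction is made precise by Mondal--Reinecke \cite{MR} and Mondal--Moulinos--Yang \cite{MMY}, who recover Artin--Mazur groups from unipotent homotopy and homology. Of the two auxiliary stacks in Section \ref{S:remove}, the first is modelled on Simpson's degeneration of the de Rham stack \cite{Si}. The second is suggested by the counterexamples to Kodaira vanishing which come from non-reduced stabilizers \cite{LR}.

\medskip
\noindent\textbf{Notation.} The integer $n\ge2$ is fixed. Varieties are irreducible, and cohomology of group schemes is fppf cohomology. We identify a vector bundle with its group of sections and write $\cE^*$ for its dual. Pullbacks of bundles and classes are usually omitted from the notation. We write $F$ for Frobenius, $V$ for Verschiebung, $G[F^e]$ for the kernel of $F^e$, and $H^\vee$ for the Cartier dual. The Witt groups are $W_r$, and $H^i(X,W)=\varprojlim_r H^i(X,W_r)$. For formal groups, smooth means formally smooth.

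\section{Preliminaries on formal groups and stacks}

We first collect the facts we need on formal groups, and compute the Artin--Mazur groups of a higher gerbe. We then explain how to pass from stacks to varieties.

\subsection{Formal groups}\label{S:fg}

Formal groups form an abelian category, in which exactness is the same as exactness of fppf sheaves \cite[VII$_B$]{SGA3}. A homomorphism which is injective on tangent spaces is a closed immersion. If the tangent space of $G$ has dimension $d$, then $G[F^e]$ has order at most $p^{de}$.

The subgroup $G_\red$ is smooth, and $G_\infi=G/G_\red$ is finite. For large $e$ the map $G[F^e]\to G_\infi$ is surjective. For such $e$ the group $G/G[F^e]$ is smooth, being a quotient of $G_\red$, and $G$ is the pushout of
\begin{equation}\label{eq:pushout}
G_\red\longleftarrow G_\red[F^e]\longrightarrow G[F^e].
\end{equation}

By the classification of Dieudonn\'e and Manin \cite[Chapter II]{Ma}, $G_\red$ is isogenous to a product $P\times\prod_j\widehat W_{r_j}$, where $P$ is $p$-divisible, defined over $\mathbb F_p$, and determined up to isogeny by $M(G)$. The operator $V$ is injective on the Cartier module of $G_\red$. If $F$ is injective too, then so is $p$, and there are no factors $\widehat W_r$. An isogeny can be reversed after a Frobenius twist, and the product above is isomorphic to its twists. Hence two isogenous smooth groups admit isogenies in both directions. Applying this to $G/G[F^e]$, we obtain the following.

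\begin{Lem}\label{L:isog}
If $G$ is isogenous to a smooth formal group $G'$, then $G'\simeq G/K$ for a finite subgroup $K$.\qed
\end{Lem}

\subsection{The Artin--Mazur formal groups}

We rely on the following known results.

\begin{Prop}\label{P:known}
Let $X$ be a smooth proper variety and let $i\ge1$.
\begin{enumerate}
\item The sheaf $\fl i(X)$ is a formal group, and the natural map from $H^i(X,\cO)$ to its tangent space is surjective.
\item The functor $\Phi^i(X)$ is representable if and only if $\fl{i-1}(X)$ is smooth. In that case it equals $\fl i(X)$, its tangent space is $H^i(X,\cO)$, and the Cartier module of its reduced subgroup is $H^i(X,W)$. If it is also smooth, then $H^i(X,W)\to H^i(X,\cO)$ is surjective.
\item We have $M(\fl i(X))=H^i(X,W)\otimes\Q=M^i(X)$.
\end{enumerate}
\end{Prop}

\begin{proof}
For representability and tangent spaces see \cite[10.8, 10.10, 10.11]{BO} and \cite[II.2.4]{AM}. The statements on Cartier modules follow from \cite[III, Proposition 8.1]{Ek}; see also \cite[Theorem 1.4]{Gr}. The comparison with crystalline cohomology is \cite[II.3.5]{Il}.
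\end{proof}

Formula \eqref{eq:AM} makes sense for any algebraic stack $g:T\to\Spec k$, possibly higher. For an fppf sheaf $\cF$ over $k$ put $\widehat\cF(R)=\ker(\cF(R)\to\cF(k))$. This is a natural direct summand of $\cF(R)$, and every fppf cover of $R$ is refined by a finite flat local one. So completion is an exact functor, and $\fl i(T)$ is the completion of $R^ig_*\Gm$.

\begin{Def}
Let $\cF$ be a vector bundle on $T$. A morphism $T'\to T$ is an \emph{$N$-equivalence for $\cF$} if the cone of $R\Gamma(T,\cF)\to R\Gamma(T',\cF)$ has no cohomology in degrees $\le N$. When $\cF=\cO$ we simply say \emph{$N$-equivalence}. A morphism $X'\to X$ of smooth projective varieties is \emph{slope-preserving} if it induces isomorphisms $M^i(X)\simeq M^i(X')$ for $i\le n$.
\end{Def}

\begin{Lem}\label{L:equiv}
\begin{enumerate}
\item An $N$-equivalence induces maps on $\Phi^i$, $\fl i$ and $H^i(-,W_r)$ which are isomorphisms for $i\le N$ and injective for $i=N+1$.
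\item Let $X$ be a smooth projective variety, and let $T\to X$ be a $K(\cH,j)$-torsor, with $j\ge1$ and $\cH$ killed by a power of $p$. If $X'\to T$ is an $n$-equivalence from a smooth projective variety, then $X'\to X$ is slope-preserving.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The functor $\Phi^i(T)$ sends $R$ to $H^i(T,1+\mathfrak m_R\otimes\cO)$. Both $1+\mathfrak m_R\otimes\cO$ and $W_r$ are successive extensions of copies of $\cO$.

(2) An abelian group killed by $p^a$ is a direct sum of cyclic groups. By the K\"unneth formula, each sheaf $h_b$ with $b>0$ in \eqref{eq:uct} is therefore killed by a power of $p$. So the kernel and cokernel of $H^i(X,W_r)\to H^i(T,W_r)$ are killed by a power of $p$ independent of $r$. Now apply (1) and pass to the limit over $r$, which is exact on systems of finite length modules.
\end{proof}

Let $H$ be a finite commutative group scheme over $k$ with $H^\vee$ connected. A class $c\in H^i(T,H)$ defines a homomorphism
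\[
c_*:H^\vee\to\fl i(T),\qquad \chi\mapsto\chi(c).
\]
On tangent spaces it is induced by the map $\Hom(H,\Ga)\to H^i(T,\cO)$, $\varphi\mapsto\varphi(c)$.

\begin{Lem}\label{L:leray}
Let $X$ be a smooth projective variety with $H^1(X,\cO)=0$, and let $c\in H^{j+1}(X,H)$. Assume that $j\ge2$, or that $j=1$ and $H$ has order $p$. Then $\fl i(X)\simeq\fl i(T_c)$ for $i<j$, and there is an exact sequence
\[
0\to\fl j(X)\to\fl j(T_c)\to H^\vee\xrightarrow{\ c_*\ }\fl{j+1}(X)\to\fl{j+1}(T_c)\to0.
\]
\end{Lem}

\begin{proof}
By \eqref{eq:uct} we have $\pi_*\Gm=\Gm$, $R^b\pi_*\Gm=0$ for $0<b<j$, and $R^j\pi_*\Gm=H^\vee$. The fppf sheaf $\mathcal Ext^1(H,\Gm)$ vanishes for finite $H$. Hence $R^{j+1}\pi_*\Gm=0$ if $j\ge2$.

If $j=1$, the same vanishing shows that $R^2\pi_*\Gm$ embeds in the sheaf of bicharacters of $H$, by taking commutators in central extensions $E$ of $H$ by $\Gm$. For $H=\Z/p$ every such $E$ is commutative. For $H=\alpha_p$ we have $E=\Gm\cdot E[F]$. The Lie algebra of the height one group $E[F]$ has rank two and has a central direct summand of rank one, so it is abelian, and again $E$ is commutative. Thus $R^{j+1}\pi_*\Gm=0$ in all cases.

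Let $f:X\to\Spec k$ be the structure map. Then $f_*H^\vee=H^\vee$. The completion of $R^1f_*H^\vee$ is zero: by d\'evissage we may take $H^\vee=\alpha_p$ or $\mu_p$, and then it embeds in the completion of $R^1f_*\Ga$ or $R^1f_*\Gm$, which vanishes. The lemma follows by completing the Leray spectral sequence of $f\circ\pi$, whose transgression is $\pm c_*$.
\end{proof}

The next lemma provides classes to which Lemma \ref{L:leray} can be applied.

\begin{Lem}\label{L:classes}
Let $X$ be a smooth projective variety with $\fl{m-1}(X)$ smooth. Assume that $e=1$ or that $\fl m(X)$ is smooth. For every subgroup $K\subseteq\fl m(X)[F^e]$ there is a class $c\in H^m(X,K^\vee)$ such that $c_*$ is the inclusion of $K$.
\end{Lem}

\begin{proof}
In both cases we can lift a basis of $H^m(X,\cO)$ to classes $w_1,\dots,w_d\in H^m(X,W_e)$. By induction on $e$, every element of $H^m(X,W_e)$ is a sum of terms $V^s[a]w_j$ with $a\in k$. Thus $Fw=\psi(w)$ for an endomorphism $\psi$ of $W_e^d$ whose entries are sums of operators $V^s[a]$.

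On each graded piece $\Ga^d$ of the $V$-filtration, $F-\psi$ is Frobenius minus a linear map, which is an isogeny of degree $p^d$. So $F-\psi$ is an isogeny, its kernel $H$ has order $p^{de}$, and $w$ lifts to a class $c\in H^m(X,H)$.

The kernel of $V:H^{(p)}\to H$ is $H^{(p)}\cap V^{e-1}W_e^d$, of order $p^d$, and $V^e=0$. Dually, $H^\vee$ is killed by $F^e$ and has a tangent space of dimension $d$. The tangent map of $c_*$ sends the $d$ first coordinates $H\to\Ga$ to the chosen basis, so it is bijective. Hence $c_*:H^\vee\to\fl m(X)[F^e]$ is a closed immersion, and it is an isomorphism by comparing orders. For a subgroup $K$, push $c$ forward along $H\to K^\vee$.
\end{proof}

\subsection{Approximation by projective varieties}\label{S:approx}

\begin{Lem}\label{L:slice}
Let $U$ be a smooth dense open subset of a projective variety $P$, and let $\cF$ be a vector bundle on $U$. Suppose that $P\setminus U$ has codimension at least $N+3$, where $N\ge0$. Then some smooth projective subvariety $X'\subseteq U$ is an $N$-equivalence for $\cF$.
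\end{Lem}

\begin{proof}
If $U=P$ there is nothing to prove. Otherwise let $A$ be the homogeneous coordinate ring of $P$, let $J$ be the ideal of $P\setminus U$, and let $Q$ be a finite graded $A$-module inducing $\cF$. The ideal $J$ has height at least $N+3$, and $Q$ is locally free on the regular scheme $\Spec A\setminus V(J)$. By Grothendieck's finiteness theorem \cite[9.5.2]{BS}, the graded modules $H^i_J(Q)$ are finitely generated for $i\le N+2$. So they vanish in very negative degrees, which gives $H^i(U,\cF(-d))=0$ for $i\le N+1$ and $d\gg0$.

By Bertini's theorem, a general hypersurface section of $U$ of large degree is smooth and irreducible, and by the above its inclusion is an $N$-equivalence for $\cF$. Its boundary has smaller dimension and still has codimension at least $N+3$. We repeat until the boundary is empty.
\end{proof}

Let $X$ be a smooth projective variety. Call a stack $\pi:\cX\to X$ \emph{admissible} if it is smooth over $k$, if $\pi_*\cO=\cO_X$, and if $\cX=[Z/G]$, where $Z$ is affine of finite type over $X$ and $G$ is a connected reductive group acting over $X$.

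The last condition holds when $\cX$ has a finite flat cover $u:Z'\to\cX$ by a scheme which is affine of finite type over $X$; this argument is from \cite{EHKV}. Let $Z$ be the frame bundle of $u_*\cO$. Stabilizers act faithfully on the fibres of $u_*\cO$, so $Z$ is an algebraic space. It is the quotient of $Z'\times_\cX Z$ by a finite flat equivalence relation, so it is affine over $X$ \cite[V.4.1]{SGA3}. If $u$ is equivariant for a connected reductive group $G'$, then $G'$ acts on $Z$, and $[\cX/G']$ satisfies the last condition too.

\begin{Prop}\label{P:quotient}
Let $\cX\to X$ be admissible. For every vector bundle $\cF$ on $\cX$ and every $N$ there is a morphism $X'\to\cX$ from a smooth projective variety which is an $N$-equivalence for $\cF$.
\end{Prop}

\begin{proof}
Note that $Z$ is smooth and connected. Embed $G$ in $\SL_r$ so that it fixes a non-zero vector; then $G$ also embeds in $\PGL_r$. Let $E$ be the space of $r\times l$ matrices, $\PP$ the space of lines in $E$, and $\PP^\circ\subset\PP$ the locus of rank $r$. Its complement has codimension $l-r+1$. Put
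\[
U=[(Z\times\PP^\circ)/G],\qquad P=\Proj_X(\cO_Z\otimes\Sym E^*)^G.
\]
The stack $U$ is the complement of a closed substack of codimension $l-r+1$ in a projective bundle over $\cX$. So $U\to\cX$ is an $N$-equivalence for $\cF$ when $l\gg0$.

The algebra of invariants is finitely generated and equals $\cO_X$ in degree zero, so $P$ is a projective variety. The maximal minors are invariants. The locus in $\PP$ where one of them is non-zero is $\PGL_r\times\mathbb A^{r(l-r)}$, with $G$ acting by translation on the first factor. Since $G\backslash\PGL_r$ is affine, the corresponding open part of $U$ is a scheme affine over $X$. It is therefore the relative spectrum of the invariants. Hence $U$ is a smooth open subvariety of $P$.

The complement $P\setminus U$ is the image of the semistable points of $Z\times(\PP\setminus\PP^\circ)$, so it has codimension at least $l-r+1-\dim G$. For large $l$ we conclude by Lemma \ref{L:slice}.
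\end{proof}

For a line bundle $L$ write $\alpha_L=\ker(F:L\to L^p)$.

\begin{Prop}\label{P:higher}
Let $X$ be a smooth projective variety, and let $\cH$ be a commutative group scheme over $X$ which is a successive extension of groups of the form $\Z/p$ and $\alpha_L$. Let $j\ge1$ and $c\in H^{j+1}(X,\cH)$. For every vector bundle $\cF$ on $X$ and every $N$ there is a morphism $X'\to T_c$ from a smooth projective variety which is an $N$-equivalence for $\cF$.
\end{Prop}

\begin{proof}
When $\cH$ is $\Z/p$ or $\alpha_L$, the stack $K(\cH,j)$ comes from a simplicial finite $k$-scheme, twisted by $L$ in the second case. So the sheaves $R^b\pi_*\cO$ are vector bundles of finite rank, compatible with base change.

We first reduce to this case. Choose a subgroup $\cH'\subset\cH$ of this form as the first step of the filtration, and let $\mathcal R^b$ be the corresponding vector bundles. By (G1), $T_c\to T_{c''}$ is a $K(\cH',j)$-torsor. By induction choose an $N$-equivalence $X''\to T_{c''}$ for $\bigoplus_{b\le N+1}\cF\otimes\mathcal R^b$. Its base change to $T_c$ is an $N$-equivalence for $\cF$, by the Leray spectral sequence. The source of this base change is a $K(\cH',j)$-torsor over $X''$, as required.

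So let $\cH$ be $\Z/p$ or $\alpha_L$. After multiplying $X$ by a projective space we may assume $\dim X>N$. By Serre vanishing and duality, we can choose $\cO(1)$ very ample so that $H^i(X,\cO(d))=0$ for $i,d\ge1$, and so that $S=T_c$ satisfies
\begin{equation}\label{eq:neg}
H^i(S,\cF(-d))=0\qquad\text{for }i\le N,\ d\ge1.
\end{equation}

Suppose that a stack $S$ over $X$ satisfies \eqref{eq:neg}, and let $\rho:S'\to S$ be a torsor under $K(\cO(d)^{\oplus s},l)$ with $d\ge1$, $l\ge0$. The cohomology sheaves of the cone of $\cO\to R\rho_*\cO$ lie in degrees $\ge0$. Filtering by polynomial degree shows that they are unions of successive extensions of the bundles $\cO(-ad)$, $a\ge1$. Hence $\rho$ is an $N$-equivalence for $\cF$, and $S'$ again satisfies \eqref{eq:neg}.

For a vector bundle $\cE$ and a linear map $\phi:\cE\to F^*\cE$, the homomorphism $F-\phi:\cE\to F^*\cE$ is finite flat and surjective. Call its kernel $\cH(\cE,\phi)$. Our group $\cH$ has this form. Given any such pair, choose $d\ge1$ so that $\cE^*(d)$ is $0$-regular in the sense of Castelnuovo--Mumford. Its sections make $\cE$ a subbundle of $\cE'=H^0(\cE^*(d))^*\otimes\cO(d)$. By regularity, the map
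\[
H^0(\cE^*(d))\otimes H^0(\cO((p-1)d))\to H^0(\cE^*(pd))
\]
is surjective. So $\phi$ extends to a map $\phi':\cE'\to F^*\cE'$. The snake lemma gives an exact sequence
\[
0\to\cH(\cE,\phi)\to\cI\to\cH_1\to0,\qquad \cI=\cH(\cE',\phi'),\quad \cH_1=\cH(\cE'/\cE,\phi').
\]
As $H^i(X,\cI)=0$ for $i\ge2$, we have $c=\delta c_1$ for some $c_1\in H^j(X,\cH_1)$. By (G3), $T_{c_1}\to T_c$ is a $K(\cI,j-1)$-torsor.

If $j\ge2$, then by (G2) this map is a torsor under $K(F^*\cE',j-2)$ followed by a torsor under $K(\cE',j-1)$. So it is an $N$-equivalence for $\cF$, and $T_{c_1}$ satisfies \eqref{eq:neg}. Repeating the construction, we reach the case $j=1$. In that case $T_{c_1}$ is a scheme, finite over $X$, and $T_{c_1}\to T_c$ is a finite flat cover. Thus the gerbe $T_c$ is admissible, and Proposition \ref{P:quotient} applies.
\end{proof}

\section{Modifying the formal groups and main results}

We now describe the operations used to prove Theorem \ref{T:main}. In Sections \ref{S:finite}, \ref{S:add} and \ref{S:remove} we fix a smooth projective variety $X$ with $H^1(X,\cO)=0$, that is, with $\Phi^1(X)=0$. Each operation preserves this condition.

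\subsection{Finite subgroups and finite quotients}\label{S:finite}

\begin{Prop}\label{P:divide}
Let $2\le m\le n$. Assume that $\fl{m-1}(X)$ is smooth, and let $K\subseteq\fl m(X)$ be a finite subgroup. There is a slope-preserving $X'\to X$ which induces isomorphisms on $\fl i$ for $i<m$ and identifies $\fl m(X')$ with $\fl m(X)/K$.
\end{Prop}

\begin{proof}
By induction we may assume that $K$ has order $p$. Lemma \ref{L:classes} with $e=1$ gives a class $c\in H^m(X,K^\vee)$ with $c_*$ the inclusion. By Lemma \ref{L:leray}, the stack $T_c$ has the required groups. Apply Proposition \ref{P:higher} and Lemma \ref{L:equiv}.
\end{proof}

\begin{Prop}\label{P:extend}
Let $2\le j\le n$. Let $G$ be a formal group with $G_\red=\fl j(X)$, and let $e$ be such that $G[F^e]\to G_\infi$ is surjective. Assume that the inclusion of $G_\red[F^e]$ in $\fl j(X)$ is $c_*$ for some class $c$. Then there is a slope-preserving $X'\to X$ with $\fl j(X')\simeq G$, which induces isomorphisms on $\fl i$ for $i<j$ and for $i=j+1$.
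\end{Prop}

\begin{proof}
Consider the exact sequence
\[
0\to G_\infi^\vee\to G[F^e]^\vee\to G_\red[F^e]^\vee\to0,
\]
and let $T=T_{\delta c}$. Lemma \ref{L:leray} gives an exact sequence
\[
0\to G_\red\to\fl j(T)\to G_\infi\to\fl{j+1}(X)\to\fl{j+1}(T)\to0.
\]
By (G3), the class $c$ has a universal lift $\tilde c\in H^j(T,G[F^e]^\vee)$. On a fibre of $T\to X$ it is the image of the fundamental class of $K(G_\infi^\vee,j)$. Therefore $\tilde c_*:G[F^e]\to\fl j(T)$ extends $c_*$, and its composite with $\fl j(T)\to G_\infi$ is the projection, up to sign.

It follows that $\fl j(T)\to G_\infi$ is surjective, so $\fl{j+1}(X)\simeq\fl{j+1}(T)$. By \eqref{eq:pushout} we also get a map $G\to\fl j(T)$, which is an isomorphism by the five lemma. Apply Proposition \ref{P:higher} with $N=n+1$, and then Lemma \ref{L:equiv}.
\end{proof}

\subsection{Adding a unipotent factor}\label{S:add}

\begin{Prop}\label{P:add}
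Let $2\le m\le n$ and $r\ge1$. There is a slope-preserving $X'\to X$ which induces isomorphisms on $\fl i$ for $i<m$, and such that $\fl m(X')\simeq\fl m(X)\times\widehat W_r$.
\end{Prop}

\begin{proof}
Put $e=r+1$, $q=p^e$ and $H=W_e[F^r]$. Let $\mu_q$ act on $H$ through Teichm\"uller multiplication. The Artin--Hasse pairing identifies $H^\vee$ with $W_r[F^e]$, carrying the inverse Teichm\"uller action \cite[III.4]{De}. Consider
\[
T=[K(H,m-1)/\mu_q]\xrightarrow{\ \pi\ }B\mu_q\xrightarrow{\ f\ }\Spec k
\]
and the equivariant exact sequence $0\to H^\vee\to W_r\xrightarrow{F^e}W_r\to0$. The middle term is a successive extension of copies of $\Ga$ with weights $-1,-p,\dots,-p^{r-1}$, all non-zero modulo $q$. The action on the last term is trivial. Hence $Rf_*H^\vee=W_r[-1]$.

We claim that the completion of $f_*R^m\pi_*\Gm$ vanishes. For $m\ge3$ the sheaf $R^m\pi_*\Gm$ is zero by \eqref{eq:uct}. For $m=2$, the sheaf $f_*R^2\pi_*\Gm$ embeds in the affine group scheme of invariant bicharacters of $H$. The tangent space of this group is $(\Hom(H,\Ga)^{\otimes2})^{\mu_q}$. It is zero, since $0<p^a+p^b<q$ for $0\le a,b<r$. This proves the claim.

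As $H^i(B\mu_q,\cO)=0$ for $i>0$, the completed Leray spectral sequence now gives
\[
\fl i(T)=0\quad\text{for }0<i<m,\qquad \fl m(T)=\widehat W_r.
\]

By Proposition \ref{P:quotient}, choose a smooth projective $Z_0\to B\mu_q$ which is an $n$-equivalence for the regular representation. Then $T\times_{B\mu_q}Z_0\to T$ is an $n$-equivalence. The twist of $H$ over $Z_0$ is a successive extension of groups $\alpha_L$. So Proposition \ref{P:higher} gives an $n$-equivalence $Z\to T\times_{B\mu_q}Z_0$ with $Z$ smooth and projective. By Lemma \ref{L:equiv}, $Z$ has the same groups $\fl i$ as $T$ for $i\le m$, and $M^i(Z)=M^i(Z_0)=0$ for $0<i\le n$. By Proposition \ref{P:known}, $H^i(Z,\cO)=0$ for $0<i<m$.

Take $X'=X\times Z$. The crystalline K\"unneth formula shows that $X'\to X$ is slope-preserving. The mixed terms of the K\"unneth formula for $\cO$ lie in degrees $\ge m+2$. The d\'evissage of Lemma \ref{L:equiv} therefore gives $\Phi^i(X')=\Phi^i(X)\times\Phi^i(Z)$ for $1\le i\le m$.
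\end{proof}

\subsection{Removing an additive subgroup}\label{S:remove}

The goal of this section is the following result.

\begin{Thm}\label{T:kill}
Let $3\le m\le n$. Let $\gamma\in H^m(X,W)$ satisfy $F\gamma=0$, and assume that its image $\alpha\in H^m(X,\cO)$ is non-zero. There is a slope-preserving $X'\to X$ such that $H^i(X,\cO)\to H^i(X',\cO)$ is bijective for $i<m$, and surjective with kernel $k\alpha$ for $i=m$.
\end{Thm}

After multiplying $X$ by a projective space we may assume that $d=\dim X>n$. The proof needs three constructions. The group $W_e[F]$ is killed by multiplication by $VW_e$, so it is an $\cO$-module through Teichm\"uller multiplication. The projection $W_e[F]\to\Ga$ is $\cO$-linear. For a vector bundle $\cF$ we can thus form the finite flat group scheme $\cF\otimes W_e[F]$. We write $y\mapsto\bar y$ for the map from its cohomology to that of $\cF$.

\subsubsection{A coherent complex}

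Let $D\to X$ be the Frobenius cover. Consider its Amitsur complex, the cosimplicial $\cO_X$-algebra with terms $C_j=\cO_D^{\otimes(j+1)}$, and let $I_j=\ker(C_j\to\cO_D)$. The $p$-th power of every section of $I_j$ is zero, and $I_j$ is locally generated by $jd$ elements. Therefore
\begin{equation}\label{eq:nilp}
I_j^a=0\qquad\text{for }a>jd(p-1).
\end{equation}
The sheaf $W_r(I_j)$ of Witt vectors with coordinates in $I_j$ is killed by $F$, so it is an $\cO_X$-module. By flat descent, $W_r(C_\bullet)$ resolves $W_r(\cO_X)$. Hence there is an exact triangle
\begin{equation}\label{eq:triangle}
W_r(I_\bullet)\to W_r(\cO_X)\to W_r(\cO_D),
\end{equation}
whose second map is $F$. In particular $W_r(I_\bullet)$ has cohomology only in degree $1$.

For $r\ge0$ let $\cJ_r^j\subseteq W(I_j)$ consist of the vectors $(c_0,c_1,\dots)$ such that
\[
c_s\in I_j^{\lceil p^{s-r}\rceil}\qquad\text{for all }s\ge0.
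\]
This is an $\cO_X$-submodule, since the polynomials defining Witt addition are homogeneous when $c_s$ has weight $p^s$. By \eqref{eq:nilp} only finitely many coordinates can be non-zero, so $\cJ^j_r$ is coherent. Let $\cK_r=\tau^{\le2}\cJ_r^\bullet$, a bounded complex of coherent sheaves. The first coordinate gives a map $\cK_r\to C_\bullet\simeq\cO_X$.

\begin{Lem}\label{L:lift}
For some $r$, the class $\alpha$ lifts to a class $\kappa\in\HH^m(X,\cK_r)$.
\end{Lem}

\begin{proof}
For $r\ge1$ there is an exact sequence of complexes of abelian sheaves
\[
0\to\cJ_0^\bullet\xrightarrow{\ V^r\ }\cJ_r^\bullet\to W_r(I_\bullet)\to0.
\]
It stays exact after applying $\tau^{\le2}$, because every $2$-cocycle of $W_r(I_\bullet)$ is locally a coboundary. We obtain boundary maps
\[
o_r:\HH^m(X,W_r(I_\bullet))\to E:=\HH^{m+1}(X,\cK_0).
\]
They satisfy $o_{r+1}(Vw)=o_r(w)$, and $o_r([a]w)=a^{p^r}o_r(w)$ for $a\in k$. The point is that $E$ is a finite-dimensional vector space independent of $r$.

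Fix $l>\dim E$. Since $F\gamma=0$, the triangle \eqref{eq:triangle} shows that the image of $\gamma$ in $H^m(X,W_l)$ lifts to $w_l\in\HH^m(X,W_l(I_\bullet))$. Let $w_1,\dots,w_l$ be its truncations. The vectors $o_i(w_i)$ are linearly dependent. So for some $r\le l$ and some $a_i\in k$ we have $o_r(w_r)=\sum_{1\le i<r}a_i^{p^i}o_i(w_i)$. The class
\[
w_r-\sum_{1\le i<r}V^{r-i}([a_i]w_i)
\]
is killed by $o_r$, so it lifts to $\HH^m(X,\cK_r)$. Its image in $H^m(X,\cO)$ is still $\alpha$.
\end{proof}

We fix $r$ and $\kappa$ as in the lemma.

\subsubsection{The first auxiliary stack}

\begin{Lem}\label{L:first}
There are a smooth stack $\pi:\cX_1\to X$, a line bundle $L$ on $\cX_1$, a section $t$ of $L$, and an integer $w_0\ge1$ with the following properties.
\begin{enumerate}
\item We have $\cX_1=[\cD/\Gm]$, where $\cD$ has an equivariant finite flat cover by $D\times\mathbb A^1$.
\item We have $R\pi_*\cO=\cO_X$, and $R^i\pi_*L^{-w}=0$ for $i\le n$ and $w\ge w_0$.
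\item Let $\cF$ be a vector bundle on $X$ and let $e\ge1$. Every class in the image of $\HH^2(X,\cF\otimes\cK_r)\to H^2(\cX_1,\cF)$ equals $t\bar z$ for some $z\in H^2(\cX_1,\cF\otimes L^{-1}\otimes W_e[F])$.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $I_j^a=C_j$ for $a\le0$, and form the cosimplicial graded Rees algebra
\[
\widetilde C_j=\bigoplus_{w\in\Z}I_j^{\lceil w/p^r\rceil}\,t^{-w},
\]
with $t^{-1}$ in degree $1$. Locally, choose \'etale coordinates $x_1,\dots,x_d$ on $D$. Then $D\to X$ is a torsor under $\alpha_p^d$, acting by translation of the coordinates. The simplicial scheme $\Spec\widetilde C_\bullet$ is the nerve of the action of $\alpha_p^d$ on $D\times\mathbb A^1$ given by $x_i\mapsto x_i+t^{p^r}\eta_i$. So it is globally the nerve of a finite flat groupoid. Let $\cD$ be the quotient stack. It is smooth, since it has a smooth scheme as a flat cover. Put $\cX_1=[\cD/\Gm]$, and let $L^{-1}$ be the line bundle whose sections are the functions of degree $1$. Then $t$ is a section of $L$, and (1) holds.

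The complex $R\pi_*L^{-w}$ is the degree $w$ part of $\widetilde C_\bullet$. For $w=0$ this is $C_\bullet\simeq\cO_X$. For large $w$ it is zero in degrees $\le n$, by \eqref{eq:nilp}. This proves (2).

The sections of $L^{-1}\otimes W_e[F]$ over $[\Spec\widetilde C_j/\Gm]$ are the vectors in $W_e[F](\widetilde C_j)$ whose $s$-th coordinate has degree $p^s$. By the definition of $\cJ_r^j$, multiplication by $[t^{-1}]$,
\[
(c_s)_{s\ge0}\longmapsto(c_st^{-p^s})_{0\le s<e},
\]
maps $\cJ_r^j$ to such sections. This map is $\cO_X$-linear and cosimplicial. Tensor it with $\cF$ and compose with the natural map from \v Cech cohomology for the cover $[(D\times\mathbb A^1)/\Gm]\to\cX_1$. We get
\[
\cF\otimes\cK_r\to R\pi_*(\cF\otimes L^{-1}\otimes W_e[F]).
\]
Taking the first coordinate and multiplying by $t$ gives back the map $\cF\otimes\cK_r\to\cF\otimes C_\bullet$. This proves (3).
\end{proof}

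\subsubsection{The second auxiliary stack}

Let $q>w_0+m$ be a power of $p$, and let $s=n+1$. Put $A_0=k^s$ and $A=A_0\oplus k$. The stabilizer in $\GL(A)$ of the projection $A\to k$ is $P=\Ga^s\rtimes\GL_s$. Define
\[
\Gamma=\alpha_q^s\rtimes\GL_s\subset P,\qquad \cB=B\Gamma.
\]
The representations $A_0\subset A$ give an exact sequence of vector bundles on $\cB$,
\begin{equation}\label{eq:euler}
0\to\cA_0\to\cA\to\cO\to0.
\end{equation}
By the \emph{weights} of a representation of $\Gamma$ we mean its weights for the centre of $\GL_s$. Thus $A_0$ has weight $1$, and $A$ has weights $0$ and $1$.

\begin{Lem}\label{L:second}
There is an integer $w_1$ such that the following hold for $i\le n$.
\begin{enumerate}
\item $H^i(\Gamma,k)=0$ if $i>0$.
\item $H^i(\Gamma,Q)=0$ if $Q$ is a polynomial representation of $\GL(A)$, homogeneous of degree $j$ with $0<j<q$.
\item $H^i(\Gamma,Q)=0$ if $Q$ is a representation of $\Gamma$ with all weights $\ge w_1$.
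\end{enumerate}
\end{Lem}

\begin{proof}
The cohomology of $\Gamma$ with values in $Q$ is the hypercohomology of $\GL_s$ with values in the Hochschild complex $Q\otimes\cO(\alpha_q^s)^{\otimes\bullet}$. Only the part of weight zero contributes. The weights of $\cO(\alpha_q^s)$ lie between $-s(q-1)$ and $0$. So (3) holds with $w_1=ns(q-1)+1$. For $Q=k$, the part of weight zero consists of the constants, and (1) follows from $H^i(\GL_s,k)=0$ for $i>0$.

In case (2) all weights of $Q$ are less than $q$. The part of weight zero is then the same for $\alpha_q^s$ as for $\Ga^s$, so $H^i(\Gamma,Q)=H^i(P,Q)$. Now $BP=[(A^*\setminus0)/\GL(A)]$. The variety $A^*\setminus0$ has ring of functions $\Sym A$, and its structure sheaf has no cohomology in degrees $0<i<s$. Hence
\[
H^i(P,Q)=H^i(\GL(A),Q\otimes\Sym A)\qquad\text{for }i<s.
\]
This vanishes, since the centre of $\GL(A)$ acts on $Q\otimes\Sym A$ with positive weights.
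\end{proof}

\subsubsection{Proof of Theorem \ref{T:kill}}

\emph{Step 1: factoring $\alpha$ on $X$.} Choose $\cO(1)$ so ample that, for all $l\ge1$, the cohomology sheaves of $\cK_r(l)$ have no higher cohomology and $H^i(X,\cO(-l))=0$ for $i<d$. Put $\cS_0=\cO_X$, and choose exact sequences of vector bundles
\begin{equation}\label{eq:syz}
0\to\cS_a\to E_a\to\cS_{a-1}\to0\qquad(1\le a\le m-2),
\end{equation}
where each $E_a$ is a sum of bundles $\cO(-l)$ with $l\ge1$. Write $\cS=\cS_{m-3}$ and $\cS'=\cS_{m-2}$. These sequences define maps $\xi:\cO\to\cS[m-3]$ and $\epsilon:\cS\to\cS'[1]$ in the derived category. Here we use $m\ge3$.

Since $\cK_r$ lies in degrees $\le2$, we have $\Ext^i(E_a,\cK_r)=0$ for $i\ge3$. So $\kappa:\cO\to\cK_r[m]$ factors successively through $\cS_1[1],\dots,\cS_{m-2}[m-2]$. That is, $\kappa=\kappa'\epsilon\xi$ with $\kappa'\in\HH^2(X,\cS'^*\otimes\cK_r)$. Fix $e$ with $p^e>\max(w_1,2)$. By Lemma \ref{L:first}(3) there is a class
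\begin{equation}\label{eq:factor}
z\in H^2(\cX_1,(\cS'\otimes L)^*\otimes W_e[F])\qquad\text{with}\qquad \alpha=\bar z\circ(t\epsilon)\circ\xi.
\end{equation}

We record two facts about $\cS$:
\begin{equation}\label{eq:S}
H^i(X,\cS)=H^{i-m+3}(X,\cO)\ \text{ for }i\le n,\qquad H^i(X,\Sym^j\cS)=0\ \text{ for }i<m-3,\ j\ge1.
\end{equation}
The first follows from \eqref{eq:syz}. For the second, the complex $E_{m-3}\to\dots\to E_1\to\cO$ is a locally split resolution of $\cS$. Let $\cS^\bullet$ be the associated cosimplicial vector bundle. Then $\Sym^j\cS^\bullet$ resolves $\Sym^j\cS$. Its terms of degree less than $m-3$ are sums of bundles $\cO(-l)$ with $l\ge1$, which gives the vanishing.

\medskip
\emph{Step 2: the bundle $\cU$.} On $\cX_2=\cX_1\times\cB$ put $\cU=\cS\otimes\cA_0$. From \eqref{eq:euler} we get an extension
\begin{equation}\label{eq:U}
0\to\cU\to\cS\otimes\cA\to\cS\to0,
\end{equation}
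with class $\eta:\cS\to\cU[1]$. Let $E'$ be the extension of $\cS$ by $\cS'\otimes L$ with class $t\epsilon$. Let $\cX_3\to\cX_2$ parametrize the linear maps $\cS\otimes\cA\to E'$ over $\cS$. This is a torsor under the vector bundle $\cE^*$, where
\[
\cE=\cS\otimes\cS'^*\otimes L^{-1}\otimes\cA.
\]
So it is smooth and affine over $\cX_2$, and its sheaf of functions has an increasing filtration with graded pieces $\Sym^j\cE$, $j\ge0$.

The universal map on $\cX_3$ restricts to a map $\theta:\cU\to\cS'\otimes L$ with $\theta\eta=t\epsilon$. Put
\[
x=\eta\xi\in H^{m-2}(\cX_3,\cU),\qquad y=\theta^*z\in H^2(\cX_3,\cU^*\otimes W_e[F]).
\]
By \eqref{eq:factor} we have
\begin{equation}\label{eq:xy}
\alpha=\bar y\circ x\qquad\text{in }H^m(\cX_3,\cO).
\end{equation}

\emph{Step 3: the cohomology of $\cX_3$.} Let $\cM$ be a vector bundle on $X\times\cB$ which, locally on $X$, comes from a representation $Q$ of $\Gamma$. We claim that, for $i\le n$:
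\begin{enumerate}
\item[(a)] if $\cM$ comes from $X$, then $H^i(\cX_3,\cM)=H^i(X,\cM)$;
\item[(b)] if $Q$ is a polynomial representation of $\GL(A)$, homogeneous of degree between $1$ and $m$, then $H^i(\cX_3,\cM)=0$;
\item[(c)] if all weights of $Q$ are $\ge w_1$, then $H^i(\cX_3,\cM)=0$.
\end{enumerate}
We examine the bundles $\cM\otimes\Sym^j\cE$ on $\cX_2$. In case (c) all their weights are $\ge w_1$. By Lemma \ref{L:second}(3), their direct images on $\cX_1$ vanish in degrees $\le n$.

In cases (a) and (b) there are two ranges. For $j\ge w_0$, the bundle is $L^{-j}$ tensored with a bundle from $X\times\cB$. Its direct images on $X\times\cB$ vanish in degrees $\le n$, by Lemma \ref{L:first}(2). For $j<w_0$, it comes locally on $\cX_1$ from a homogeneous polynomial representation of $\GL(A)$ of degree less than $w_0+m<q$. If this degree is positive, its direct images on $\cX_1$ vanish in degrees $\le n$, by Lemma \ref{L:second}(2). The only remaining term is $j=0$ in case (a). It contributes $H^i(X,\cM)$, by Lemmas \ref{L:first}(2) and \ref{L:second}(1). This proves the claim.

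The argument is local on $X$, so it also shows that the direct image of $\cO_{\cX_3}$ on $X$ is $\cO_X$. Moreover $\cX_3$ is affine over
\[
\cX_2=[(\cD\times B\alpha_q^s)/(\Gm\times\GL_s)],
\]
and $D\times\mathbb A^1\to\cD\times B\alpha_q^s$ is an equivariant finite flat cover. Thus $\cX_3$ is admissible over $X$.

The extension \eqref{eq:U} gives an exact Koszul complex
\[
0\to\Lambda^j\cU\to\Lambda^j(\cS\otimes\cA)\to\Lambda^{j-1}(\cS\otimes\cA)\otimes\cS\to\dots\to\Sym^j\cS\to0.
\]
By (a) and (b), it follows that
\begin{equation}\label{eq:wedge}
H^i(\cX_3,\Lambda^j\cU)=H^{i-j}(X,\Sym^j\cS)\qquad\text{for }i\le n,\ 0\le j\le m.
\end{equation}

\emph{Step 4: the gerbe.} Let $\cH=\cU^*\otimes W_e[F]$. Since $W_e[F]^\vee=\alpha_{p^e}$, compatibly with scalars, the Cartier dual of $\cH$ is $\ker(F^e:\cU\to F^{e*}\cU)$. So the cohomology of the group $\cH$ is the Ext algebra of $\cO$ over $\Sym(\cU^*)/(F^{e*}\cU^*)$. By Tate's resolution \cite{Ta}, its term of degree $j$ is
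\[
\mathcal R^j=\bigoplus_{a+2b=j}\Lambda^a\cU\otimes\Sym^b(F^{e*}\cU).
\]
The decomposition is canonical, because scalars in $\GL(\cU)$ act on the summands with distinct weights.

By Proposition \ref{P:quotient}, choose a smooth projective $X_4\to\cX_3$ which is an $n$-equivalence for $\mathcal R^0\oplus\dots\oplus\mathcal R^m$. Let $T\to X_4$ be the gerbe with class $y$. In total degrees $\le m$, its Leray spectral sequence reads
\[
E_2^{i,j}=H^i(\cX_3,\mathcal R^j)\Longrightarrow H^{i+j}(T,\cO).
\]
The summands with $b>0$ have weights $\ge p^e$, so they do not contribute, by (c). Using \eqref{eq:wedge} and \eqref{eq:S}, we find the following for $i+j\le m$.
\begin{itemize}
\item For $j=0$ we have $E_2^{i,0}=H^i(X,\cO)$.
\item For $j=1$ we have $E_2^{i,1}=H^{i-m+2}(X,\cO)$. This is the line $kx$ if $i=m-2$. It is zero otherwise, because $H^1(X,\cO)=0$.
\item For $j\ge2$ we have $E_2^{i,j}=H^{i-j}(X,\Sym^j\cS)=0$, because $i-j\le m-4$.
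\end{itemize}
The transgression $E_2^{m-2,1}\to E_2^{m,0}$ is composition with $\pm\bar y$. By \eqref{eq:xy} it maps $x$ to $\pm\alpha\ne0$. Hence
\[
H^i(T,\cO)=H^i(X,\cO)\quad\text{for }i<m,\qquad H^m(T,\cO)=H^m(X,\cO)/k\alpha.
\]

The relative Frobenius of $\cH$ is zero. So the relative Frobenius of $T$ over $X_4$ factors through $X_4$, and gives a section of the Frobenius pullback of $T$. The Frobenius cover of $X_4$ is therefore a finite flat cover of $T$, and $T$ is admissible over $X_4$. Let $X'\to T$ be an $n$-equivalence from a smooth projective variety. By Lemma \ref{L:equiv} and (a), both $X'\to X_4$ and $X_4\to X$ are slope-preserving. This completes the proof.\qed

\begin{Cor}\label{C:remove}
Let $3\le m\le n$ and assume that $\fl{m-1}(X)$ is smooth. There is a slope-preserving $X'\to X$ which induces isomorphisms on $\fl i$ for $i<m$, and such that $\fl m(X')$ is isogenous to a $p$-divisible formal group.
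\end{Cor}

\begin{proof}
By Proposition \ref{P:known}, $H^m(X,W)$ is the Cartier module of $\fl m(X)_\red$. If $F$ is injective on it, we are done. Otherwise, write a non-zero element of the kernel as $V^a\gamma$ with $\gamma\notin VH^m(X,W)$. Since $V$ is injective and commutes with $F$, we have $F\gamma=0$. The image of $\gamma$ in $H^m(X,\cO)$ is non-zero, so Theorem \ref{T:kill} gives a morphism $X'\to X$.

This morphism is an $(m-2)$-equivalence. Hence it induces isomorphisms on $\fl i$ for $i\le m-2$, and an injection on $\fl{m-1}$. By Proposition \ref{P:known}(1), this injection is surjective on tangent spaces. Its source is smooth, so it is an isomorphism. We may thus repeat the argument with $X'$ in place of $X$. The process stops, because $\dim H^m(X,\cO)$ drops at each step.
\end{proof}

\subsection{Proof of Theorem \ref{T:torsion} and Theorem \ref{T:main}}\label{S:proof}

It is enough to prove Theorem \ref{T:main}. The order of the operations matters. To work in degree $m$ we need the group in degree $m-1$ to be smooth, so its infinitesimal quotient is added only afterwards.

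Put $G_1=0$, and fix $e\ge1$ such that $G_i[F^e]\to(G_i)_\infi$ is surjective for all $i$. For $1\le m\le n$ we construct a slope-preserving morphism $Y_m\to Y$ such that
\begin{enumerate}
\item[(I1)] $\fl i(Y_m)\simeq G_i$ for $1\le i<m$,
\item[(I2)] $\fl m(Y_m)\simeq(G_m)_\red$,
\item[(I3)] the inclusion of $\fl m(Y_m)[F^e]$ in $\fl m(Y_m)$ is $(c_m)_*$ for some class $c_m$.
\end{enumerate}
We start with $Y_1=Y$. Let $m\ge2$, and put $X=Y_{m-1}$. We replace $X$ several times by a variety with a slope-preserving map to it. Until the last replacement, the groups $\fl i(X)$ with $i<m$ do not change. In particular $\fl{m-1}(X)$ stays smooth, and the pullback of $c_{m-1}$ keeps property (I3).

First we make $\fl m(X)$ isogenous to $G_m$. If $m\ge3$, apply Corollary \ref{C:remove}. Then $\fl m(X)$ is isogenous to a $p$-divisible group with isocrystal $M^m(Y)\simeq M(G_m)$. So $G_m$ is isogenous to the product of $\fl m(X)$ with some groups $\widehat W_r$. If $m=2$, this holds by hypothesis. In both cases we add the missing factors by Proposition \ref{P:add}.

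By Lemma \ref{L:isog}, the group $(G_m)_\red$ is now a quotient of $\fl m(X)$ by a finite subgroup. Proposition \ref{P:divide} lets us arrange that $\fl m(X)\simeq(G_m)_\red$. At this point both $\fl{m-1}(X)$ and $\fl m(X)$ are smooth, so Lemma \ref{L:classes} provides the class $c_m$.

If $m=2$, put $Y_2=X$. If $m\ge3$, apply Proposition \ref{P:extend} with $j=m-1$, $G=G_{m-1}$ and the class $c_{m-1}$, and call the result $Y_m$. This changes $\fl{m-1}$ into $G_{m-1}$, and preserves $\fl m$ and the groups of degree less than $m-1$. So (I1), (I2) and (I3) hold, and the induction is complete.

Finally, apply Proposition \ref{P:extend} to $Y_n$ with $j=n$, $G=G_n$ and the class $c_n$. We obtain a slope-preserving $X\to Y$ with $\fl i(X)\simeq G_i$ for $1\le i\le n$. It remains to adjust the dimension. After multiplying by a projective space we may assume $\dim X\ge n+1$. If $\dim X\ge n+2$, then $H^i(X,\cO(-l))=0$ for $i\le n+1$ and $l\gg0$. The inclusion of a smooth hypersurface section of large degree is then an $n$-equivalence. By Lemma \ref{L:equiv} it preserves $\fl i$ and $M^i$ for $i\le n$. We cut until the dimension is $n+1$.\qed

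\end{document}
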